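# The shallow-water bulk–edge correspondence from one Prüfer angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tauber and Thiang proved that, in the rotating shallow-water model with odd viscosity, the signed number of edge modes along a loop of momenta and boundary conditions equals the difference of Chern numbers $C_+-C_0$. Their proof uses scattering theory and a relative Levinson theorem. We prove the same theorem using a quadratic equation and one integration by parts. The same computation gives their companion results on self-adjointness, continuity and stability. It also shows that the equality fails when the Coriolis parameter and the odd viscosity have opposite signs.

## 1. The theorem and what is new

Fix $f,\nu>0$ with $4f\nu<1$. The bulk Hamiltonian has the symbol

$$
\begin{pmatrix}0&k_x&k_y\\ k_x&0&-i(f-\nu\rho^2)\\ k_y&i(f-\nu\rho^2)&0\end{pmatrix},
\qquad \rho^2=k_x^2+k_y^2. \tag{1}
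$$

Its eigenvalues are $0$ and $\pm\omega_+$, where $\omega_+=\sqrt{\rho^2+(f-\nu\rho^2)^2}\ge f$. The Chern number of a band with eigenprojection $P$ is

$$
C=\frac1{2\pi i}\int_{\mathbb R^2}\operatorname{tr}\big(P[\partial_{k_x}P,\partial_{k_y}P]\big)\,dk_x\,dk_y .
$$

We write $C_+$ and $C_0$ for those of the upper band and the flat band.

For the edge problem, put $k_x=k$ and $k_y=-i\partial_y$ in (1). The resulting operator acts on functions $(\eta,u,v)$ of $y\ge0$, subject to

$$
v(0)=0,\qquad iku(0)+av'(0)=0,\qquad (k,a)\ne(0,0). \tag{2}
$$

An *edge mode* is a square-integrable eigenfunction. We consider frequencies in the gap $(0,f)$.

Let $(k,a)$ run along the circle $\mathcal C_R$ given by $(k,a)=(R\cos\theta,R\sin\theta)$. The edge frequencies trace out branches $\omega(\theta)$. The *edge index* $n(\mathcal C_R,\mu)$ is the number of downward crossings of the level $\mu$ minus the number of upward crossings, as $\theta$ increases through one period. This is Definition 3.2 of [TT], where the direction is read from the slope. We also allow zero slopes: a branch that touches the level without crossing it counts $0$.

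**Theorem 1** ([TT, Theorem 3.3]). *For all $R>0$ and $\mu\in(0,f)$,*

$$
n(\mathcal C_R,\mu)=C_+-C_0=2 .
$$

### Previous work

The Chern numbers were computed in [TDV19, GJT]. For fixed $a$, the usual bulk–edge correspondence can fail [TDV20, GJT], and Graf and Tarantola [GT] study this failure for more general boundary conditions.

The only proof of Theorem 1 that I know is the original one [TT, §5]. It builds a scattering amplitude from local sections of the Bloch bundle. It then uses two theorems of Graf, Jud and Tauber [GJT], adapted from Graf and Porta [GP]: a relative Levinson theorem and a bulk–scattering correspondence. These express $n$ and $C_+$ as winding numbers along two loops in a three-dimensional parameter space. The loops are compared by a deformation and an asymptotic expansion at a point where two singular lines meet.

There are also general theories relating spectral flow to the winding of boundary data. Kellendonk and Stoiber [KS] use $K$-theory and von Neumann unitaries. Bal [B] uses Maslov indices for elliptic operators, a class that excludes (1). Band, Prokhorova and Sofer [BPS] treat loops of boundary conditions on metric graphs. We use none of these results.

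### What is new

The new contribution is the proof in Section 2, which uses only calculus and constant-coefficient ODEs. With a suitable normalization of the decaying solutions, the edge dispersion relation factors as

$$
(\omega+k)\,\cos\big(\theta-\phi(k,\omega)\big)=0,
$$

where $\phi$ is single-valued and decreasing in $\omega$. The first factor contributes $0$ to the index. The second contributes $2$, because the cosine has two zeros per period.

The angle $\phi$ and the argument for its monotonicity come from classical Sturm–Liouville theory [Pr]. Solving the edge problem by exponentials is standard, and the $a$-independent Kelvin mode $\omega=-k$ is known; see [TDV20, RG].

Sections 3 and 4 are supplements, and Section 2 does not depend on them. Section 3 gives short proofs of the other main results of [TT]. Section 4 treats $f<0$.

## 2. Proof of Theorem 1

Put $v=iw$ and $M=f-\nu k^2+\nu\partial_y^2$. For $\psi=(\eta,u,w)$, the eigenvalue equation becomes the real system

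$$
H_k\psi:=\big(ku+w',\;\; k\eta+Mw,\;\; -\eta'+Mu\big)=\omega\psi. \tag{3}
$$

If $\theta$ is the polar angle of $(k,a)$, the boundary condition (2) becomes

$$
B_\theta\psi:=\big(w(0),\;\; u(0)\cos\theta+w'(0)\sin\theta\big)=0. \tag{4}
$$

Throughout, $(k,\omega)$ lies in the strip $\Sigma=\mathbb R\times(0,f)$.

### Step 1. The decaying solutions

The first equation of (3) gives $\eta=(ku+w')/\omega$. The second then gives $w''$, and the third gives $u''$, as linear combinations of $u,u',w,w'$. So the solution space has dimension four.

Put $c=\omega+k$ and $b=\omega-k$. On multiples of $e^{-\lambda y}$, the operator $M$ acts as the number $m=f+\nu(\lambda^2-k^2)$. For such functions, taking the sum and difference of the first two equations turns (3) into

$$
\begin{aligned}
b\,(u+\eta)&=(m-\lambda)\,w,\\
c\,(u-\eta)&=(m+\lambda)\,w,\\
(b+c)\,w&=(m+\lambda)(u+\eta)+(m-\lambda)(u-\eta).
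\end{aligned} \tag{5}
$$

In the unknowns $(u+\eta,u-\eta,w)$, the determinant of this system is $2\omega\,(bc-m^2+\lambda^2)$. A nonzero solution therefore exists exactly when

$$
m^2-\lambda^2=bc=\omega^2-k^2. \tag{6}
$$

By the definition of $m$, this is the quadratic equation

$$
Q(m):=\nu(m^2-\omega^2)-m+f=0 .
$$

We have $Q(f)=\nu(f^2-\omega^2)>0$ and $Q(2f)=f(4f\nu-1)-\nu\omega^2<0$. Hence $Q$ has two roots with $\omega<f<m_1<m_2$. They give four distinct real exponents $\pm\lambda_1,\pm\lambda_2$, where

$$
\lambda_j=\sqrt{k^2+m_j^2-\omega^2}>0 .
$$

The corresponding exponentials form a basis of solutions, so the $L^2$ solutions are spanned by the two decaying ones. With $s_j=m_j+\lambda_j>0$, we take these to be

$$
\psi_j:\qquad (u+\eta,\;u-\eta,\;w)=\big(c^2/s_j,\;s_j,\;c\big)\,e^{-\lambda_jy},\qquad j=1,2. \tag{7}
$$

They satisfy (5) because $m_j-\lambda_j=bc/s_j$ by (6). They are real and nonzero, and they depend real-analytically on $(k,\omega)\in\Sigma$.

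Both have $w(0)=c$. Thus, everywhere on $\Sigma$,

$$
\psi_*:=\psi_2-\psi_1
$$

is a nonzero decaying solution with $w(0)=0$.

### Step 2. The angle

Write $\zeta=\nu u'-\eta$. Then $H_k\psi$ equals $(w',\nu w'',\zeta')$ plus a constant symmetric matrix applied to $\psi$. For any two functions $\psi,\tilde\psi$, it follows that

$$
H_k\psi\cdot\tilde\psi-\psi\cdot H_k\tilde\psi
=\big(\nu(w'\tilde u-u\tilde w')+\zeta\tilde w-w\tilde\zeta\big)'. \tag{8}
$$

Take $\psi=\psi_*=(\eta,u,w)$ and $\tilde\psi=\partial_\omega\psi_*$. Both decay exponentially, and $w(0)=\tilde w(0)=0$. Differentiating (3) in $\omega$ gives $H_k\tilde\psi=\omega\tilde\psi+\psi_*$, so the left side of (8) is $-|\psi_*|^2$. Set

$$
z(k,\omega)=u(0)+iw'(0).
$$

Integrating (8) over $y>0$ gives

$$
\nu\,\operatorname{Im}(\bar z\,\partial_\omega z)=-\|\psi_*\|^2<0 . \tag{9}
$$

In particular, $z$ never vanishes. Since $\Sigma$ is simply connected, $z=|z|e^{i\phi}$ for a real-analytic function $\phi:\Sigma\to\mathbb R$. By (9),

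$$
\partial_\omega\phi<0 .
$$

### Step 3. The count

In the basis $(\psi_1,\psi_*)$ of $L^2$ solutions, $B_\theta$ is a triangular matrix with diagonal entries $c$ and $|z|\cos(\theta-\phi)$. Hence $\omega\in(0,f)$ is an edge frequency if and only if

$$
(\omega+k)\,\cos\big(\theta-\phi(k,\omega)\big)=0. \tag{10}
$$

Now let $k=R\cos\theta$. The two factors in (10) never vanish together. Indeed, if $c=0$, then $w\equiv0$ by (7), so $z$ is real and $|\cos(\theta-\phi)|=|\cos\theta|=\omega/R\ne0$. All edge frequencies in $(0,f)$ are therefore simple, and we can count the zeros of the two factors separately.

The first factor gives the Kelvin branch $\omega=-R\cos\theta$. If $R>\mu$, it crosses $\mu$ once in each direction. Otherwise it does not cross $\mu$. It contributes $0$.

The second factor vanishes exactly when

$$
F(\theta,\omega):=\frac{\theta-\phi(R\cos\theta,\omega)}{\pi}-\frac12
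$$

is an integer. This function satisfies

$$
\partial_\omega F>0,\qquad F(\theta+2\pi,\omega)=F(\theta,\omega)+2. \tag{11}
$$

By the implicit function theorem, each level set $F=j$ is the graph of an analytic function $\omega_j(\theta)$, defined on an open set. By monotonicity, $\mu-\omega_j(\theta)$ has the same sign as $F(\theta,\mu)-j$. So the branch $\omega_j$ crosses $\mu$ downward exactly when $F(\cdot,\mu)$ crosses $j$ upward, and vice versa.

The function $F(\cdot,\mu)$ is analytic and nonconstant, so it is an integer at only finitely many points per period. At each of them, the contribution to the index is the jump of $\lfloor F(\cdot,\mu)\rfloor$, that is, its right limit minus its left limit. Choose $\theta_0$ with $F(\theta_0,\mu)\notin\mathbb Z$. Summing the jumps and using (11), we obtain

$$
n(\mathcal C_R,\mu)=\lfloor F(\theta_0+2\pi,\mu)\rfloor-\lfloor F(\theta_0,\mu)\rfloor=2 .
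$$

### Step 4. The Chern numbers

The values $C_+=2$ and $C_0=0$ are known, and [TT] quotes them. We check them for completeness. Write $(k_x,k_y)=\rho(\cos\alpha,\sin\alpha)$ and $q(\rho)=(f-\nu\rho^2)/\omega_+$. For $\rho>0$, unit eigenvectors of (1) for the two bands are

$$
e_+=\tfrac1{\sqrt2}\big(\rho/\omega_+,\;\cos\alpha-iq\sin\alpha,\;\sin\alpha+iq\cos\alpha\big),
$$

$$
e_0=\big(f-\nu\rho^2,\;ik_y,\;-ik_x\big)/\omega_+ .
$$

For the projection onto a unit vector $e$, the integrand defining $C$ is the two-form $d\langle e,de\rangle$. Differentiation gives $\langle e_+,de_+\rangle=-iq\,d\alpha$ and $\langle e_0,de_0\rangle=0$. Hence

$$
C_0=0,\qquad C_+=q(0)-q(\infty). \tag{12}
$$

Since $q(0)=1$ and $q(\infty)=-1$, we get $C_+-C_0=2=n(\mathcal C_R,\mu)$. $\qquad\blacksquare$

## 3. Self-adjointness, continuity and stability

We now recover Theorem 3.1, Corollary 3.4 and Proposition 3.6 of [TT]. One resolvent formula of Krein type replaces the von Neumann parametrization used there.

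Let $\mathcal D=\{\psi\in L^2(\mathbb R_+;\mathbb C^3):H_0\psi\in L^2\}$ be the maximal domain, with the graph norm. It serves for every $k$, since $H_k-H_0$ is a constant matrix. For $\psi\in\mathcal D$ we have $w',w'',\zeta'\in L^2$. Averaging $\zeta=\nu u'-\eta$ over $[y,y+1]$ gives

$$
\zeta(y)=\nu\big(u(y+1)-u(y)\big)-\int_0^1\big(\eta(y+t)+(1-t)\zeta'(y+t)\big)\,dt .
$$

So $\zeta\in L^2$, and hence $u'\in L^2$. Thus $w,w',u,\zeta$ lie in $H^1(\mathbb R_+)$, with norms controlled by the graph norm. Consequently $B_\theta:\mathcal D\to\mathbb C^2$ is bounded, and (8) can be integrated for elements of $\mathcal D$ with no term at infinity.

Treat $k$ and $\theta$ as independent, and let $A(k,\theta)$ be the restriction of $H_k$ to $\ker B_\theta\subset\mathcal D$. It depends only on $\theta$ modulo $\pi$.

The operators $H^\sharp(k,a)$ of [TT] are indexed by the punctured cylinder

$$
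\mathring C=\big(\mathbb R\times(\mathbb R\cup\{\infty\})\big)\setminus\{(0,0)\}.
$$

Up to the substitution $v=iw$, we have $H^\sharp(k,a)=A(k,\theta)$. Here $\theta\in\mathbb R/\pi\mathbb Z$ is the angle of the line spanned by $(k,a)$, with $\theta=\pi/2$ for $a=\infty$. This angle is continuous on $\mathring C$.

**Proposition 2.** *The operators $A(k,\theta)$ are self-adjoint, and $(A(k,\theta)\pm i)^{-1}$ is norm-continuous in $(k,\theta)$. Their spectrum in $(0,f)$ is discrete and consists of the solutions of (10).*

*Proof.* Write $A=A(k,\theta)$. On its domain, $w(0)=0$ and $(u(0),w'(0))$ is a multiple of the real vector $(-\sin\theta,\cos\theta)$. So (8), applied to $\bar\psi$ and $\tilde\psi$, shows that $A$ is symmetric.

Since $\partial_\omega\phi<0$, the solutions $\omega$ of (10) are isolated in $(0,f)$. They are eigenvalues of finite multiplicity. Fix any other $\omega\in(0,f)$.

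Define $G_k:L^2\to\mathcal D$ by extending a function by zero to $\mathbb R$, applying the whole-line resolvent at $\omega$, and restricting to $\mathbb R_+$. That resolvent is a bounded Fourier multiplier, because (1) has no eigenvalue in $(0,f)$. We have $(H_k-\omega)G_k=1$. This relation and the resolvent identity show that $G_k:L^2\to\mathcal D$ is norm-continuous in $k$.

Let $\Psi_k:\mathbb C^2\to\mathcal D$ have columns $\psi_1,\psi_*$. The matrix $B_\theta\Psi_k$ is invertible by the choice of $\omega$. The bounded operator

$$
T=G_k-\Psi_k\,(B_\theta\Psi_k)^{-1}B_\theta\,G_k \tag{13}
$$

maps $L^2$ into $\ker B_\theta$ and satisfies $(A-\omega)T=1$. A surjective symmetric operator is self-adjoint and injective. Hence $A$ is self-adjoint and $T=(A-\omega)^{-1}$.

Formula (13) remains valid and norm-continuous for nearby $(k,\theta)$, with the same $\omega$. Therefore $(A\pm i)^{-1}=T\big(1+(\omega\pm i)T\big)^{-1}$ is norm-continuous too. $\blacksquare$

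For the next statement we use the following standard facts [Ph, BLP]. Spectral flow $\operatorname{Sf}$ is defined for norm-resolvent continuous paths of self-adjoint Fredholm operators. On a short subpath, it is the change in the number of eigenvalues in $[0,\varepsilon]$, where $\varepsilon>0$ is small and $\pm\varepsilon$ stay outside the spectrum. It is additive under concatenation and invariant under homotopies of loops.

**Corollary 3.** *Let $V(k)$ be a norm-continuous family of bounded self-adjoint operators, each relatively compact with respect to the minimal closed realization of $H_k$. Let $\mu\in(0,f)$. Along any continuous loop in $\mathring C$ on which $\theta$ changes by $\Delta\theta$,*

$$
\operatorname{Sf}\big(H^\sharp(k,a)+V(k)-\mu\big)=-\Delta\theta/\pi .
$$

*In particular, the spectral flow is $-2=-C_+$ along a loop going once anticlockwise around the puncture. It is $-\operatorname{sgn}k$ along the loop of increasing $a$ at fixed $k\neq0$.*

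*Proof.* First let $V=0$. By Proposition 2, spectral flow defines a homomorphism from $\pi_1(\mathbb R\times\mathbb R/\pi\mathbb Z)\cong\mathbb Z$ to $\mathbb Z$. The class of a loop is $\Delta\theta/\pi$. The circle $\mathcal C_R$ has class $2$, and by Step 3 its spectral flow is $-n(\mathcal C_R,\mu)=-2$. The homomorphism is therefore multiplication by $-1$.

The dimension count at the start of Step 1 also holds for $\omega=\pm i$. So $A$ is a finite-dimensional extension of the minimal operator, and $V(k)$ is $A$-compact. By Weyl's theorem on the essential spectrum, $A+tV-\mu$ is Fredholm for $0\le t\le1$. This family is norm-resolvent continuous, so the spectral flow does not depend on $t$. $\blacksquare$

## 4. The sign of $f$

Our proof evaluates the two sides of Theorem 1 separately. This reflects the nature of the edge index: it measures the winding of the boundary condition, and it does not change when the Chern number does.

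**Proposition 4.** *If $f<0<\nu$, then $n(\mathcal C_R,\mu)=2$ for all $R>0$ and $\mu\in(0,|f|)$, whereas $C_+-C_0=0$.*

*Proof.* Now $q(0)=q(\infty)=-1$, so (12) gives $C_+=C_0=0$.

The upper bulk gap is $(0,|f|)$, and we work on the strip $\mathbb R\times(0,|f|)$. Since $Q(\pm\omega)=f\mp\omega<0$, the roots of $Q$ satisfy $m_1<-\omega$ and $m_2>\omega$. Their sum is $1/\nu>0$, so again $0<\lambda_1<\lambda_2$.

Keep $\psi_2$ as in (7). With $t=m_1-\lambda_1<0$, replace $\psi_1$ by

$$
(u+\eta,\;u-\eta,\;w)=\big(t,\;b^2/t,\;b\big)\,e^{-\lambda_1y},
$$

which solves (5) by (6). Since $b+c=2\omega\ne0$, the function $\psi_*=b\psi_2-c\psi_1$ is nonzero and spans the $L^2$ solutions with $w(0)=0$. It is real and analytic in $(k,\omega)$, so Step 2 applies unchanged.

The edge frequencies are thus simple and are exactly the zeros of $\cos(\theta-\phi)$. The count in Step 3 gives $2$. $\blacksquare$

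This does not contradict [TT], where $f>0$ is assumed.
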